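\documentclass[11pt]{article}
\usepackage[textwidth=480pt,textheight=650pt,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\SC}{\mathcal{C}^{\mathrm{sc}}}
\newcommand{\psc}{p_{\mathrm{sc}}}
\newcommand{\ptwo}{p_{2\to2}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}

\title{Sharpness of the Strong Connectivity Transition\\ on Bidirected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
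In bidirected percolation, the two orientations of every edge of a graph are open independently with probability $p$. Liu, Rolla and Shi showed that, on a transitive graph, the threshold $\psc$ for an infinite strongly connected cluster is at most the uniqueness threshold $p_u$, and hence equals $p_c$ in the amenable case.

We replace $p_u$ by the $\ell^2$ boundedness threshold $\ptwo$. The new bound is attained both by amenable graphs and by trees. We prove that the transition is sharp on every quasi-transitive graph: the size of a strongly connected cluster has an exponential tail for all $p<\psc$. Finally, on every non-amenable transitive graph, all strongly connected clusters are finite at $\psc$.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is an infinite, connected, locally finite graph that is \textbf{quasi-transitive}, meaning that its automorphism group has finitely many orbits on $V$. We fix a vertex $0$, and write $D$ for the maximal degree and $B(x,r)$ for the ball of radius $r$ around $x$. Each edge $\{x,y\}$ carries two \textbf{arrows}, $(x,y)$ and $(y,x)$. Under $\Pb_p$, the arrows are \textbf{open} independently with probability $p$.

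The notation $x\leadsto y$ means that some open directed path, possibly of length zero, leads from $x$ to $y$. The \textbf{strongly connected cluster} of $x$ and the associated threshold are
\[
\SC_x=\{y: x\leadsto y\leadsto x\},\qquad
\psc=\inf\{p:\Pb_p(|\SC_0|=\infty)>0\}.
\]
By the FKG inequality, $\psc$ does not depend on the choice of $0$. The set of vertices reachable from $x$ is distributed as the cluster of $x$ in ordinary bond percolation \cite[Lemma~2.1]{Lin}. Thus $\tau_p(x,y)=\Pb_p(x\leadsto y)$ is the usual, symmetric, two-point function. We write $p_c$ and $p_u$ for the existence and uniqueness thresholds of ordinary bond percolation.

\subsection{Location of the threshold}

For transitive graphs, Liu, Rolla and Shi \cite[Lemma~1.2 and proof of Theorem~1.3]{LRS} proved
\begin{equation}\label{eq:old}
p_c\le\psc\le\min\{p_u,\sqrt{p_c}\}.
\end{equation}
The bound $p_u$ gives their theorem that $\psc=p_c$ on amenable graphs, while the bound $\sqrt{p_c}$ is exact on regular trees. Our first result improves both bounds at once.

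Let $T_p$ be the matrix with entries $\tau_p(x,y)$, and let $\|\cdot\|$ be the operator norm on $\ell^2(V)$. The \textbf{$\ell^2$ boundedness threshold} of Hutchcroft \cite{Hut19,Hut20} and the \textbf{finite-triangle threshold} of \cite{LRS} are
\[
\ptwo=\sup\{p:\|T_p\|<\infty\},\qquad
p_\triangle=\sup\Bigl\{p:\sup_{x,y}T_p^3(x,y)<\infty\Bigr\}.
\]

\begin{theorem}\label{thm:bound}
On every quasi-transitive graph, $\psc\le\ptwo=p_\triangle$.
\end{theorem}

One always has $\ptwo\le\min\{p_u,\sqrt{p_c}\}$. Indeed, $\inf_{x,y}\tau_p(x,y)>0$ for $p>p_u$, and intersecting two independent configurations gives $\sum_y\tau_{p^2}(0,y)\le\sum_y\tau_p(0,y)^2\le\|T_p\|^2$. Theorem~\ref{thm:bound} therefore contains the upper bounds in \eqref{eq:old}, and it is an equality on amenable graphs and on regular trees. The next example shows that the improvement can be strict, and that $\psc=\ptwo$ is false in general.

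\begin{example}
Let $G$ be the line graph of the $4$-regular tree, which is a tree-like arrangement of copies of $K_4$ with $p_u=1$. For distinct vertices $x,y$ of $K_4$, let $t(p)$ be the probability that $x\leadsto y$, and let $s(p)$ be the probability that $x\leadsto y\leadsto x$. For $0<p<1$,
\[
t(p^2)<t(p)^2<s(p)<t(p).
\]
The middle inequality is the FKG inequality. It is strict because both $\{x\leadsto y\}$ and $\{y\leadsto x\}$ depend on the arrows between the other two vertices.

By branching process theory, $3t(p_c)=1$ and $3s(\psc)=1$. Moreover $\tau_p(x,y)=t(p)^{d(x,y)}$. If $3t(p)^2\ge1$, the rows of $T_p$ are not in $\ell^2$. If $3t(p)^2<1$, Schur's test with the function $3^{-d(0,\cdot)/2}$ shows that $T_p$ is bounded. Hence
\[
p_c<\psc<\ptwo<\sqrt{p_c}<p_u .
\]
\end{example}

Theorem~\ref{thm:bound} also shows that the inequality $p_c<\psc$, conjectured in \cite{LRS} for non-amenable graphs, implies $p_c<\ptwo$. The latter inequality is proved in the recent preprint \cite{OAIa}, which we do not use.

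\subsection{Subcritical and critical strongly connected clusters}

In \cite[Theorem~1.10]{LRS}, the expectation of $|\SC_0|$ is shown to be finite when an open triangle diagram is smaller than $1$. We obtain an exponential tail in the entire subcritical phase, with no further hypothesis.

\begin{theorem}\label{thm:sharp}
Let $G$ be quasi-transitive and let $p<\psc$. There is $c>0$ such that
\[
\Pb_p(|\SC_x|\ge n)\le 2e^{-cn}\qquad(x\in V,\ n\ge1).
\]
In particular, $\psc=\sup\{p:\E_p|\SC_0|<\infty\}$.
\end{theorem}

For ordinary percolation, this is the sharpness theorem of Menshikov \cite{Men} and Aizenman and Barsky \cite{AB}; see also \cite{DT}. That theorem covers the range $p<p_c$ here, but two features stand in the way of adapting its proofs. First, for $p>p_c$ the natural exploration of a finite $\SC_0$ may run through an infinite outward cluster. Second, $\E_{\psc}|\SC_0|$ can be finite, as it is on $\Z^d$ for large $d$ \cite{LRS}.

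We use instead the following observation. Opening $r$ prescribed arrows cannot make a large strongly connected cluster likely unless fairly large ones already had probability at least a fixed power of $1/r$. We combine this with a general statement about increasing events of small probability (Proposition~\ref{prop:force}).

Our last result concerns the threshold itself.

\begin{theorem}\label{thm:crit}
Let $G$ be a transitive graph of exponential growth, for instance a non-amenable transitive graph. Then $\Pb_{\psc}(|\SC_0|=\infty)=0$.
\end{theorem}

The corresponding theorem for ordinary percolation at $p_c$ is due to Hutchcroft \cite{Hut16}, building on \cite{BLPS,Tim}. In the amenable case $\psc=p_c$. Hence the preprint \cite{OAIb}, which proves that critical clusters are finite on quasi-transitive graphs with $p_c<1$, extends Theorem~\ref{thm:crit} to all transitive graphs with $p_c<1$.

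Our method does not give a power-law lower bound above the threshold. On amenable graphs, the following question has a positive answer by \cite[Theorem~1.4]{LRS}, the FKG inequality and \cite{AB}.

\begin{question}
Does every transitive graph satisfy $\Pb_p(|\SC_0|=\infty)\ge c(p-\psc)^2$ for $p>\psc$?
\end{question}

\subsection{Organization}

Sections~\ref{sec:bound}, \ref{sec:sharp} and \ref{sec:crit} contain the proofs of Theorems~\ref{thm:bound}, \ref{thm:sharp} and \ref{thm:crit}. Section~\ref{sec:force}, which is independent of the others, proves Proposition~\ref{prop:force}.

We use the FKG and BK inequalities and Russo's formula \cite{Gri} freely. One consequence of the FKG inequality is needed twice. If $F$ is a finite set of arrows, $\mathcal D$ is a decreasing event, and $A$ is an increasing event that does not depend on $F$, then
\begin{equation}\label{eq:harris}
\Pb_p(A\cap\{F\text{ open}\}\cap\mathcal D)\le\Pb_p(A)\,\Pb_p(\{F\text{ open}\}\cap\mathcal D).
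\end{equation}

\section{Proof of Theorem~\ref{thm:bound}}\label{sec:bound}

We show that $\psc\le p_\triangle$ in Subsection~\ref{sub:moments}, and that $p_\triangle=\ptwo$ in Subsection~\ref{sub:norm}.

\subsection{Finite moments}\label{sub:moments}

We identify a configuration $\omega$ with its set of open coordinates. For an increasing event $A$ and a set $R$ of coordinates, let $A^R=\{\omega:\omega\cup R\in A\}$.

\begin{proposition}\label{prop:force}
For every $a\in(0,1/2)$ there is $C<\infty$ with the following property. Let $I$ be finite, $K\ge2$, and $a\le p<p+\eps\le1-a$. If $A\subseteq\{0,1\}^I$ is increasing and $\Pb_p(A)\ge e^{-K}$, then there is $R\subseteq I$ such that
\[
|R|\le (K/\eps)^{C/\eps}\qquad\text{and}\qquad \Pb_{p+\eps}(A^R)\ge\tfrac12 .
\]
\end{proposition}

Friedgut's junta theorem \cite{Fri} gives such a set of size exponential in $K/\eps$, which is too large for our purpose. Statements of this kind for events of small probability go back to conjectures of Kahn and Kalai \cite{KK}; see also \cite{KLLM}.

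We apply the proposition to the sets
\[
J(x,y)=\{z:x\leadsto z\leadsto y\}.
\]
Note that $J(x,x)=\SC_x$.

\begin{proposition}\label{prop:moments}
If $p<\psc$, then $\sup_{x,y}\E_p|J(x,y)|^k<\infty$ for every $k\ge1$.
\end{proposition}

\begin{proof}
We may assume $p>0$. Fix $q\in(p,\psc)$, and for real $n>0$ let
\[
\mu_s(n)=\sup_{x,y}\Pb_s(|J(x,y)|\ge n).
\]
Reversing all arrows shows that $J(x,y)$ and $J(y,x)$ have the same law. If both sets are non-empty, they both equal $\SC_x$. The FKG inequality and quasi-transitivity therefore give
\begin{equation}\label{eq:seed}
\mu_q(n)^2\le\sup_x\Pb_q(|\SC_x|\ge n)\longrightarrow0\qquad(n\to\infty).
\end{equation}

We claim that, for all large $K$, all $n>0$, and all $s$ with $p\le s<s+K^{-1/2}\le q$,
\begin{equation}\label{eq:step}
\mu_{s+K^{-1/2}}(n)\le e^{-K/2}\quad\Longrightarrow\quad\mu_s\bigl(ne^{K^{2/3}}\bigr)\le e^{-K}.
\end{equation}
Suppose that the conclusion fails. Then there are $x,y$ and a finite set $I$ of arrows for which the event $A$ that $|J(x,y)|\ge ne^{K^{2/3}}$, using only arrows of $I$, satisfies $\Pb_s(A)>e^{-K}$. Apply Proposition~\ref{prop:force} with $a=\min\{p,1-q\}$ and $\eps=K^{-1/2}$. For large $K$, the resulting set $R$ satisfies $(|R|+1)^2\le e^{K^{2/3}}$.

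Suppose that $x\leadsto z\leadsto y$ in $\omega\cup R$. Cut a path from $x$ to $z$ after its last arrow in $R$, and a path from $z$ to $y$ before its first arrow in $R$. This shows that $z\in J(u,v)$ in $\omega$, where $u$ is $x$ or the head of an arrow of $R$, and $v$ is $y$ or the tail of an arrow of $R$. On $A^R$, one of these at most $(|R|+1)^2$ sets $J(u,v)$ has size at least $n$. Thus
\[
\mu_{s+\eps}(n)\ge\tfrac12e^{-K^{2/3}}>e^{-K/2},
\]
which proves \eqref{eq:step}.

Choose $j_0$ so large that \eqref{eq:step} holds for $K\ge2^{j_0}$ and $\sum_{j>j_0}2^{-j/2}\le q-p$. By \eqref{eq:seed}, there is $n_{j_0}\ge1$ with $\mu_q(n_{j_0})\le e^{-2^{j_0}}$. Put $n_j=n_{j-1}\exp(2^{2j/3})$ for $j>j_0$. Applying \eqref{eq:step} successively with $K=2^j$, and using monotonicity in the parameter, we get $\mu_p(n_j)\le e^{-2^j}$ for all $j\ge j_0$. Since $\log n_j=O(2^{2j/3})$,
\[
\sup_{x,y}\E_p|J(x,y)|^k\le n_{j_0}^k+\sum_{j\ge j_0}n_{j+1}^k\,e^{-2^j}<\infty.\qedhere
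\]
\end{proof}

By the FKG inequality,
\[
T_p^3(x,y)\le\sum_{u,v}\Pb_p(x\leadsto u\leadsto v\leadsto y)\le\E_p|J(x,y)|^2 .
\]
Hence $\psc\le p_\triangle$.

\subsection{From the triangle to the operator norm}\label{sub:norm}

Since $T_p^3(x,y)\le\|T_p\|^3$, we have $\ptwo\le p_\triangle$. The next proposition therefore completes the proof of Theorem~\ref{thm:bound}. It is a version of the Aizenman--Newman differential inequality \cite{AN}, with a Perron eigenvector in place of the constant function.

\begin{proposition}
If $q<p_\triangle$, there is $C<\infty$ such that $\|T_p\|\le C/(q-p)$ for all $0<p<q$.
\end{proposition}

\begin{proof}
Define
\[
M(u,w)=\tau_q(u,w)\sum_{z\notin B(u,r)}\tau_q(w,z)\tau_q(z,u).
\]
The column sums of $M$ are at most $\sup_wT_q^3(w,w)$. Its row sums are tails of the convergent sums $T_q^3(u,u)$, so they tend to zero as $r\to\infty$, uniformly by quasi-transitivity. By Schur's test, we can fix $r$ with $\|M\|\le1/(2D)$. Let $N=\sup_u|B(u,r)|$.

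Consider undirected percolation with parameter $p\in(0,q]$ on a finite connected subgraph of $G$. Write $C_u$ for the cluster of $u$ and $t$ for the two-point matrix. For a vertex set $C$, let $t^C$ be the two-point matrix after deleting $C$, extended by zero. The top eigenvalue $\lambda=\lambda(p)$ of $t$ is simple, differentiable and non-decreasing in $p$. Let $f$ be its positive unit eigenvector, and put $f(C)=\sum_{x\in C}f(x)$. Russo's formula and conditioning on $C_u$ give
\begin{equation}\label{eq:russo}
(1-p)\lambda'=(1-p)\langle f,t'f\rangle=\sum_{(u,v)}\E\bigl[f(C_u)\,(t^{C_u}f)(v)\bigr],
\end{equation}
where $(u,v)$ runs over ordered pairs of neighbors.

If $z\in C$ and $y\notin C$, splitting a path at its last exit from $C$ and using the BK inequality gives
\[
t(z,y)\le\sum_{(u,v):\,u\in C}t(z,u)\,t^C(v,y).
\]
Let $\Phi_u=\sum_{z\in C_u}t(z,u)$. We use this inequality with $C=C_x$, treating the case $y\in C_x$ separately, to obtain
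\begin{align}
\lambda^2&=\sum_{x,y}f(x)f(y)\,\E\sum_{z\in C_x}t(z,y)\nonumber\\
&\le\sum_yf(y)\,\E[f(C_y)\Phi_y]+\sum_{(u,v)}\E\bigl[f(C_u)\,\Phi_u\,(t^{C_u}f)(v)\bigr].\label{eq:lastexit}
\end{align}

Now $\Phi_u\le N+\Psi_u$, where $\Psi_u=\sum_{z\in C_u\setminus B(u,r)}t(z,u)$. The tree-graph bound $\Pb(x,z\in C_u)\le\sum_wt(u,w)t(w,x)t(w,z)$ and the identity $tf=\lambda f$ imply
\[
\E[f(C_u)\Psi_u]\le\lambda\,(Mf)(u).
\]
Also $t^{C_u}f\le\lambda f$. Inserting these bounds and \eqref{eq:russo} into \eqref{eq:lastexit} yields
\[
\lambda^2\le N\lambda+\|M\|\lambda+N\lambda'+D\|M\|\lambda^2 .
\]
Thus $2\lambda^2\le C_1(\lambda+\lambda')$ with $C_1=4(N+1)$.

If $\lambda(p)\ge C_1$, it follows that $\lambda^2\le C_1\lambda'$ on $[p,q]$, and integration gives $1/\lambda(p)\ge(q-p)/C_1$. So $\lambda(p)\le C_1/(q-p)$ in all cases. We conclude by letting the subgraph increase to $G$.
\end{proof}

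\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Fix $p<\psc$. By Section~\ref{sec:bound}, both $\|T_p\|$ and
\[
Q=1+\sup_{x,y}\E_p|J(x,y)|^2
\]
are finite. We first show that large witnesses for $x\leadsto z\leadsto y$ are exponentially unlikely, and then build $\SC_x$ out of such witnesses.

A \textbf{trail} is a directed walk, possibly of length zero, that repeats no arrow. A \textbf{chain} from $x$ to $y$ with \textbf{tip} $z$ is a sequence $\pi_0,\dots,\pi_N$ of pairwise arrow-disjoint trails such that $\pi_0$ goes from $x$ to $y$, both endpoints of $\pi_{i+1}$ lie on $\pi_i$, and $z$ lies on $\pi_N$. Its \textbf{size} is its total number of arrows. The following lemma is an iterated form of \cite[Lemma~3.1]{LRS}.

\begin{lemma}\label{lem:chain}
Let $\gamma_1$ and $\gamma_2$ be self-avoiding directed paths from $x$ to $z$ and from $z$ to $y$. Then $\gamma_1\cup\gamma_2$ contains a chain from $x$ to $y$ with tip $z$.
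\end{lemma}

\begin{proof}
We use induction on the total length. If the paths share no arrow, their concatenation is a chain. Otherwise, let $u$ be the tail of the first arrow of $\gamma_1$ that belongs to $\gamma_2$, and let $v$ be the last vertex of $\gamma_1$ that lies on $\gamma_2[u,y]$. Then $v$ comes after $u$ on $\gamma_1$. The concatenation $\pi_0$ of $\gamma_1[x,u]$ and $\gamma_2[u,y]$ is a trail through $u$ and $v$. It shares no arrow with $\gamma_1[v,z]$ or $\gamma_2[z,u]$, and we apply the induction hypothesis to these two paths.
\end{proof}

Define
\[
W_\ell(x,y)=\sum_z\Pb_p(\text{there is an open chain of size $\ell$ from $x$ to $y$ with tip $z$}).
\]
The next lemma is an analogue for chains of \cite[Proposition~3.2]{Hut20}, which concerns geodesics.

\begin{lemma}\label{lem:W}
There are $c,C>0$ such that $\|W_\ell\|\le Ce^{-c\ell}$ for all $\ell\ge0$.
\end{lemma}

\begin{proof}
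For $k\ge0$, let $X_k(x,y)$ be the sum, over arrows $e_1,\dots,e_k$ and vertices $u,v$, of the probability that some open trail from $x$ to $y$ uses $e_1,\dots,e_k$ in this order and visits $u$ and $v$. There are $(k+1)(k+2)$ ways to insert $u$ and $v$ into the order. Hence the BK inequality gives, for a suitable $b\ge1$,
\[
\sup_{x,y}X_k(x,y)\le\|X_k\|\le(k+1)(k+2)D^k\|T_p\|^{k+3}\le b^{k+1}.
\]

Take an open chain $\pi_0,\dots,\pi_N$ of size $\ell$ from $x$ to $y$ with tip $z$, and mark $k$ of its arrows. Let $i_0=0$, let $i_1<\dots<i_s$ be the positive indices of trails carrying a mark, and let $k_j$ be the number of marks on $\pi_{i_j}$. Put $i_{s+1}=N+1$, and let $\pi_{N+1}$ be the trivial trail at $z$. Write $(x_j,y_j)$ for the endpoints of $\pi_{i_j}$ and $(u_j,v_j)$ for those of $\pi_{i_j+1}$. The following events, for $0\le j\le s$, all occur disjointly:
\begin{itemize}
\item some open trail from $x_j$ to $y_j$ uses the $k_j$ marked arrows in order and visits $u_j$ and $v_j$;
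\item $(x_{j+1},y_{j+1})$ belongs to $J(u_j,v_j)^2\cup\{(u_j,v_j)\}$.
\end{itemize}
The first is witnessed by $\pi_{i_j}$, and the second by the trails with index strictly between $i_j$ and $i_{j+1}$. The set in the second event has expected size at most $Q$.

The $\binom\ell k$ markings give distinct collections of data. Applying the BK inequality and summing over the data, starting from the tip, we get
\[
\binom\ell kW_\ell(x,y)\le\sum_{s\ge0}\ \sum_{\substack{k_0+\dots+k_s=k\\ k_0\ge0,\ k_1,\dots,k_s\ge1}}X_{k_0}(x,y)\,Q^{s+1}\prod_{j=1}^sb^{k_j+1}.
\]
There are $2^k$ terms, each with $s\le k$. So $\binom\ell k\|W_\ell\|\le C_0^{k+1}$ with $C_0=2Qb^2$. For $k=\lfloor\ell/(eC_0)\rfloor$ we have $\binom\ell k\ge(eC_0)^k$, and therefore $\|W_\ell\|\le C_0e^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix $x$ and an enumeration of all chains. Given vertices $z_1,\dots,z_k$, we define random chains $\xi_1,\dots,\xi_k$ recursively. Let $F_j$ be the set of arrows of $\xi_1,\dots,\xi_j$, and let $V_j$ consist of $x$ and the endpoints of these arrows. Let $\xi_{j+1}$ be the first open chain, if there is one, that has tip $z_{j+1}$, starts and ends in $V_j$, and uses no arrow of $F_j$.

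If $z_{j+1}\in\SC_x$, then $\xi_{j+1}$ exists. Indeed, apply Lemma~\ref{lem:chain} to the part of an open path from $x$ to $z_{j+1}$ after its last visit to $V_j$, and to the part of an open return path before its first visit to $V_j$.

The event that $\xi_1,\dots,\xi_j$ take prescribed values, of sizes $\ell_1,\dots,\ell_j$, is the intersection of $\{F_j\text{ open}\}$ with a decreasing event. By \eqref{eq:harris} and Lemma~\ref{lem:W},
\[
\sum_{z_{j+1}}\Pb_p(\xi_{j+1}\text{ exists and has size }\ell\mid\xi_1,\dots,\xi_j)
\le\sum_{u,v\in V_j}W_\ell(u,v)\le Ce^{-c\ell}|V_j|.
\]
Since $|V_j|\le1+2(\ell_1+\dots+\ell_j)$, summing over $z_k,\dots,z_1$ in turn gives
\[
\E_p|\SC_x|^k\le C^k\sum_{\ell_1,\dots,\ell_k\ge0}\Bigl(1+2\sum_j\ell_j\Bigr)^k e^{-c\sum_j\ell_j}\le C_2^k\,k!
\]
for a constant $C_2$ independent of $x$ and $k$. In the last step we used $t^k\le k!\,(4/c)^ke^{ct/4}$. Therefore $\E_p\exp(|\SC_x|/(2C_2))\le2$, and the theorem follows from Markov's inequality.
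\end{proof}

\section{Proof of Theorem~\ref{thm:crit}}\label{sec:crit}

In this section, $G$ is transitive and $|B(0,n)|\ge b^n$ for some $b>1$ and all $n$. Let $\Gamma_x$ be the stabilizer of $x$ in the automorphism group. We recall the following facts from \cite[Section~8.2]{LP}. There is a weight $m:V\to(0,\infty)$ with $m(0)=1$ and $m(y)/m(x)=|\Gamma_yx|/|\Gamma_xy|$. Every non-negative, diagonally invariant function $F$ on $V^2$ satisfies the mass-transport identity
\begin{equation}\label{eq:mtp}
\sum_yF(0,y)=\sum_yF(y,0)\,m(y).
\end{equation}
The graph is \textbf{unimodular} when $m\equiv1$. We call $h=\log m$ the \textbf{height}. Automorphisms preserve height differences.

The first lemma uses the supermultiplicativity argument of \cite{Hut16}.

\begin{lemma}\label{lem:decay}
We have $\inf_{x,y}\tau_{\psc}(x,y)=0$, and $\tau_{\psc}(x,y)\le e^{-|h(x)-h(y)|/2}$ for all $x,y$.
\end{lemma}

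\begin{proof}
Let $p<\psc$. Then $\sum_y\tau_p(x,y)^2\le\|T_p\|^2<\infty$ by Theorem~\ref{thm:bound}. Put $k_p(n)=\min_{y\in B(0,n)}\tau_p(0,y)$. The FKG inequality gives $k_p(n)^j\le k_p(jn)\le\|T_p\|b^{-jn/2}$ for every $j$, so $k_p(n)\le b^{-n/2}$.

Next, $|\Gamma_xz|\ge e^{h(x)-h(z)}$ implies $\tau_p(x,z)\le\|T_p\|e^{-(h(x)-h(z))/2}$. If $\phi$ is an automorphism with $\phi x=y$, it follows that
\[
\tau_p(x,y)^j\le\tau_p(x,\phi^jx)\le\|T_p\|e^{-j(h(x)-h(y))/2}.
\]
So $\tau_p(x,y)\le e^{-(h(x)-h(y))/2}$, and the same holds with $x$ and $y$ exchanged. These bounds pass to $p=\psc$ because $\tau_p(x,y)$ is left-continuous in $p$.
\end{proof}

\subsection{Clusters above a given height}

The next proposition already proves Theorem~\ref{thm:crit} for unimodular graphs. It is a directed version of the trifurcation argument of \cite{BLPS}. Counting only vertices above a given height is in the spirit of the weighted furcations of \cite{CTT}.

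\begin{proposition}\label{prop:high}
At $\psc$, almost surely every strongly connected cluster has finitely many vertices above each height.
\end{proposition}

\begin{proof}
Suppose not. Then there is $a_0>0$ such that, with probability $\theta>0$, the cluster $\SC_x$ has infinitely many vertices of weight at least $a_0m(x)$.

There are four vertices with pairwise connection probabilities at most $\theta^4/12$. Otherwise, a maximal family with this property would have at most three members. Every vertex would reach one of them with probability greater than $\theta^4/12$, and the FKG inequality would contradict Lemma~\ref{lem:decay}. By the FKG inequality and a union bound, we obtain $r$ and $a>0$ such that, with probability at least $\theta^4/2$, the ball $B(0,r)$ meets four distinct strongly connected clusters, each having infinitely many vertices of weight at least $a$.

Fix $n\ge1$. Call $v$ a \textbf{fork} if all arrows inside $B(v,r)$ are open and, after closing some of them, $B(v,r)$ meets four distinct strongly connected clusters, each having at least $n$ vertices outside $B(v,r)$ of weight at least $a\,m(v)$. In the monotone coupling, strongly connected clusters at $p$ increase to those at $\psc$ as $p\uparrow\psc$. Opening the ball costs a bounded factor. Hence there is $c>0$, independent of $n$, such that
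\begin{equation}\label{eq:fork}
\Pb_p(0\text{ is a fork})\ge c\qquad\text{for some }p=p(n)<\psc .
\end{equation}

We claim that every finite strongly connected cluster $S$ satisfies, for all $t>0$,
\begin{equation}\label{eq:count}
\#\{\text{forks }v\in S:m(v)\ge t\}\le\frac{5|B(0,2r)|}{n}\,N,\qquad N=\#\{v\in S:m(v)\ge at\}.
\end{equation}
Call the $N$ vertices on the right \emph{marked}. Among the forks on the left, select a proportion at least $1/|B(0,2r)|$ whose balls are disjoint. Contract each selected ball to a node. This turns $S$, with its open arrows, into a strongly connected digraph, in which we fix a root $\rho$. A node $u$ \emph{dominates} a node $z$ if every path from $\rho$ to $z$ visits $u$. This is the ancestor relation of a tree rooted at $\rho$, the dominator tree \cite{LT}.

Let $u\ne\rho$ be a selected ball. Close arrows in $u$ as in the definition of a fork, and let $S_1,\dots,S_4\subseteq S$ be the resulting clusters. Every other selected ball is contained in or disjoint from each $S_i$. At most one $S_i$ contains $\rho$. So, in the modified configuration, either two of them cannot be reached from $\rho$, or two of them cannot reach $\rho$.

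Consider the first case, with clusters $S_1$ and $S_2$. All their nodes outside $u$ are dominated by $u$. Suppose that a child $w$ of $u$ in the dominator tree dominates a node $z\subseteq S_i$. A path from $\rho$, stopped on reaching $u$, avoids $w$ and can be continued to $z$ inside $S_i$. Hence $w\subseteq S_i$. So the subtree of a child of $u$ cannot meet both $S_1$ and $S_2$. Consequently, the subtree of $u$ keeps at least $n$ marked vertices after the subtree of any one child is removed.

At most $2N/n$ nodes have this last property. To see this, consider the tree $\mathcal T$ of nodes whose subtree has at least $n$ marked vertices. It has at most $N/n$ leaves, and hence at most $N/n$ nodes with several children in $\mathcal T$. For any other node with the property, remove from its subtree that of its child in $\mathcal T$, if there is one. The remaining sets are disjoint, and each has at least $n$ marked vertices.

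The second case is the same with all arrows reversed. Thus there are at most $1+4N/n$ selected balls, and $N\ge n$ if there is one. This proves \eqref{eq:count}.

Integrating \eqref{eq:count} over $t$ shows that the forks of $S$ carry at most a fraction $5|B(0,2r)|/(an)$ of its total weight $m(S)$. For $p<\psc$, apply \eqref{eq:mtp} to
\[
F(x,y)=\E_p\bigl[\mathbf 1\{x\text{ is a fork},\ y\in\SC_x\}\,m(y)/m(\SC_x)\bigr].
\]
We get $\Pb_p(0\text{ is a fork})\le5|B(0,2r)|/(an)$, which contradicts \eqref{eq:fork} for large $n$.
\end{proof}

\subsection{Descending clusters}

It remains to exclude infinite clusters along which $h\to-\infty$. As for light clusters in ordinary percolation (see \cite{Tim}), we use a branching construction.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Suppose that the theorem fails. By Proposition~\ref{prop:high}, $G$ is not unimodular, and at $\psc$ the vertex $0$ is a highest vertex of an infinite strongly connected cluster with some probability $\theta>0$. Choose an integer $M\ge16/\theta^2$, and then $\delta,r>0$, so that
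\begin{equation}\label{eq:param}
\frac{2M}\theta\Bigl(\delta+\sum_{j\ge1}e^{-jr/2}\Bigr)\le\frac14 .
\end{equation}
The height of an arrow is the larger of the heights of its endpoints. A \textbf{block} at $x$ is a finite strongly connected set of arrows whose vertices include $x$ and $M$ labeled \textbf{exits}, such that:
\begin{itemize}
\item the exits have a common height $h'\le h(x)-r$, and $\tau_{\psc}\le\delta$ between any two of them;
\item all arrows of the block have height in $(h',h(x)]$.
\end{itemize}

\emph{Step 1: at $\psc$, some block at $0$ is open with probability at least $\theta$.}
We have $\tau_{\psc}(0,x)^2\le\Pb_{\psc}(x\in\SC_0)$. By Proposition~\ref{prop:high}, this tends to zero as $d(0,x)\to\infty$ with $h(x)=0$. Every vertex has a neighbor that is lower by a fixed amount, and the endpoint of a long path of such steps from $y$ has a large orbit under $\Gamma_y$. Hence there are $M$ strictly descending paths from $y$, of a length independent of $y$, whose endpoints have a common height at most $h(y)-r$ and satisfy $\tau_{\psc}\le\delta$ pairwise. We call the arrows of these paths, in both directions, the \emph{fan} of $y$.

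Let $S(t)$ be the strongly connected cluster of $0$ in the subgraph induced by $\{-t\le h\le0\}$. Call $t$ a \emph{record} if $S(t)$ has a vertex of height $-t$. Bounded intervals contain finitely many records, so the successive records are stopping times for the filtration generated by these subgraphs. If $0$ is a highest vertex of an infinite cluster, the records are unbounded, since the lowest vertex of any open closed walk through $0$ gives one.

At a record $t$, the fan of a lowest vertex of $S(t)$ is unrevealed, so it is open with conditional probability bounded away from zero. If it is open, it forms a block together with the open arrows of $S(t)$. L\'evy's zero--one law completes Step~1.

\emph{Step 2: a branching construction below $\psc$.}
By Step~1 and continuity, there are a finite family of blocks at $0$ and a parameter $p<\psc$ such that some block of the family is open with $\Pb_p$-probability $\alpha\ge\theta/2$. Order the family by decreasing exit height, breaking ties arbitrarily, and transport it to each vertex $x$ by a fixed automorphism. The \emph{block of $x$} is the first open member of the family at $x$, if there is one.

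The event that a given block $\beta$, with exit height $h'$, is the block of $x$ depends only on arrows with height in $(h',h(x)]$. It is the intersection of $\{\beta\text{ open}\}$ with a decreasing event.

For words $\mathbf i$ in the alphabet $\{1,\dots,M\}$, put $Y_\varnothing=0$, and let $Y_{\mathbf ij}$ be the $j$-th exit of the block of $Y_{\mathbf i}$, when this is defined. All these vertices belong to $\SC_0$. If $\mathbf i$ has length $k$, then $Y_{\mathbf i}$ is defined with probability $\alpha^k$.

Say that $\mathbf i=i_1\cdots i_k$ is \emph{bad at $\ell$} if some sibling $x'=Y_{i_1\cdots i_{\ell-1}j}$, with $j\ne i_\ell$, reaches $Y_{\mathbf i}$ using open arrows of height at most $h(x')$. We claim that
\begin{equation}\label{eq:bad}
\Pb_p(\mathbf i\text{ is bad at }\ell\mid Y_{\mathbf i}\text{ is defined})\le\tfrac14\qquad(1\le\ell\le k).
\end{equation}
Condition on the first $\ell$ blocks along $\mathbf i$, and fix a sibling $x'$. Arrows of height at most $h(x')$ are unaffected by this conditioning. If $\ell=k$, then $x'$ contributes at most $\delta$.

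Otherwise, let $n=k-\ell$, and let $\beta_0,\dots,\beta_{n-1}$ be the remaining blocks, based at $y_0,\dots,y_{n-1}$. Follow an open path from $x'$ to $Y_{\mathbf i}$ until it first meets one of these blocks. We find $j$ such that $x'\leadsto y_j$ without using any arrow of $\beta_i$ for $i\ne j$. Fix possible values of the blocks, and let $E_i$ be the event that $\beta_i$ is the block of $y_i$. The events $E_i$ depend on disjoint ranges of heights. By \eqref{eq:harris}, applied conditionally on the range of $E_j$, the probability that the above connection and all the $E_i$ occur is at most
\[
\Pb_p(\{x'\leadsto y_j\}\cap E_j)\prod_{i\ne j}\Pb_p(E_i).
\]
Summing over $\beta_{n-1},\dots,\beta_0$ in turn gives at most $\alpha^{n-1}\max\tau_p(x',y_j)$, where the maximum is over the possible values of $y_j$. This maximum is at most $\delta$ for $j=0$, and at most $e^{-jr/2}$ for $j\ge1$ by Lemma~\ref{lem:decay}. Dividing by $\alpha^n$, summing over $j$ and $x'$, and using \eqref{eq:param} proves \eqref{eq:bad}.

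\emph{Step 3: counting.}
Call a word $\mathbf i$ of length $k$ \emph{good} if $Y_{\mathbf i}$ is defined and $\mathbf i$ is bad at no more than $k/2$ places. By \eqref{eq:bad} and Markov's inequality, each word is good with probability at least $\alpha^k/2$.

If two words of length $k$ lead to the same vertex, both are bad at the first place where they differ. So, in the prefix tree of the good words leading to a given vertex, every path from the root has at most $k/2$ branching points. This tree therefore has at most $M^{k/2}$ leaves. We conclude that, for every $k$,
\[
\E_p|\SC_0|\ge M^{-k/2}\cdot M^k\alpha^k/2\ge2^{k-1}.
\]
Since $p<\psc$, this contradicts Theorem~\ref{thm:sharp}.
\end{proof}

\section{Proof of Proposition~\ref{prop:force}}\label{sec:force}

We replace the indicator of $A$ by a minimizer of a logarithmic Sobolev functional. Such minimizers were studied by Rothaus \cite{Rot} in the continuum. Logarithmic Sobolev inequalities were used in \cite{FS,Ros} to prove influence bounds of Kahn--Kalai--Linial type, and Lemma~\ref{lem:kkl} is a bound of that type for the minimizer.

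Let $\kappa=a/4$, so that $p(1-p)\ge2\kappa$ for all $p\in[a,1-a]$. Let $g:\{0,1\}^I\to[0,\infty)$. When a coordinate $e$ is fixed, $g_0$ and $g_1$ denote the functions of the other coordinates obtained by setting $\omega_e=0$ and $\omega_e=1$. With $\Ent(f)=\E_p[f\log(f/\E_pf)]$, define
\[
s_e(g)=\E_p[(g_1-g_0)^2],\qquad
\cF_p(g)=p(1-p)\sum_es_e(g)-\kappa\Ent(g^2).
\]
The functional $\cF_p$ is homogeneous of degree two. For a single coordinate, the bound $\log x\le x-1$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:twopoint}
\Ent(g^2)\le\frac{p(1-p)(g_1^2-g_0^2)^2}{pg_1^2+(1-p)g_0^2}\le(g_1-g_0)^2 .
\end{equation}
By tensorization of entropy \cite[Proposition~5.6]{Led}, we have $\Ent(g^2)\le\sum_es_e(g)$ in general. Hence
\begin{equation}\label{eq:F}
\kappa\Ent(g^2)\le\cF_p(g)\le\tfrac14\sum_es_e(g).
\end{equation}

For a non-empty increasing event $A$, let
\[
\Lambda_p(A)=\min\{\cF_p(g):g\ge0,\ g=0\text{ outside }A,\ \E_pg^2=1\}.
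\]
By compactness, the minimum is attained and is continuous in $p$. Jensen's inequality gives $\Ent(g^2)\ge\log(1/\Pb_p(A))$ for every competitor $g$. Taking $g=\mathbf 1_A/\sqrt{\Pb_p(A)}$ and using Russo's formula for the upper bound, we deduce from \eqref{eq:F} that
\begin{equation}\label{eq:Lambda}
\kappa\log\frac1{\Pb_p(A)}\le\Lambda_p(A)\le\frac14\frac{d}{dp}\log\Pb_p(A).
\end{equation}

In the next three lemmas, $g$ is a minimizer for $\Lambda=\Lambda_p(A)$. They show that $\Lambda$ can always be reduced efficiently, either by opening one coordinate or by increasing $p$.

\begin{lemma}\label{lem:pin}
For every $e\in I$, we have $g_0\le g_1$ and $\Lambda_p(A^{\{e\}})\le\Lambda-\kappa s_e(g)$.
\end{lemma}

\begin{proof}
View $\mathbf g=(g_0,g_1)$ as a function with values in the quadrant $[0,\infty)^2$, equipped with the Euclidean norm $|v|^2=(1-p)v_0^2+pv_1^2$. By the chain rule for entropy,
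\[
\cF_p(g)=p(1-p)\sum_{e'\ne e}s_{e'}(g)-\kappa\Ent(|\mathbf g|^2)+\E_p\varphi(\mathbf g),
\]
where $\varphi$ is the functional $\cF_p$ for a single coordinate. It vanishes on the diagonal, and $\varphi(v)\ge\kappa(v_1-v_0)^2$ by \eqref{eq:twopoint}. Each $s_{e'}(g)$ is a mean squared distance between two values of $\mathbf g$.

Consider two maps of the quadrant. The first rotates the vectors with $v_0>v_1$ onto the diagonal and fixes the others. The second rotates every vector onto the diagonal. Both preserve norms and do not increase angles, so they do not increase distances. Composing $\mathbf g$ with either map therefore preserves $\E_pg^2$ and the middle term above, and does not increase the first term.

The first map gives a function supported in $A$, and it strictly decreases the last term unless $g_0\le g_1$. The second gives a function supported in $A^{\{e\}}$ and removes the last term.
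\end{proof}

\begin{lemma}\label{lem:kkl}
For every $e\in I$, we have $\E_p[g_1(g_1-g_0)]\ge\frac\kappa2\,s_e(g)\log(1/s_e(g))$.
\end{lemma}

\begin{proof}
Inner products are taken with respect to $\Pb_p$. Put $w=g_1-g_0\ge0$, $s=\langle w,w\rangle$ and $t=\langle g_1,w\rangle\ge s$. We may assume $s>0$.

Let $H=\sum_{i\in I}(\mathrm{Id}-\E^i)$, where $\E^i$ averages over coordinate $i$, so that $\langle f,Hf\rangle=p(1-p)\sum_is_i(f)$. Let $H'$ be the same sum without $i=e$. The Euler--Lagrange equation for $g$ is
\begin{equation}\label{eq:EL}
Hg=(\Lambda+\kappa\log g^2)\,g\qquad\text{on }\{g>0\}.
\end{equation}
On functions supported in $U=\{g_1>0\}$, define the symmetric operator
\[
Lf=\mathbf 1_U\bigl(H'f-(\Lambda+\kappa\log g_1^2)f\bigr).
\]
Equation \eqref{eq:EL} at $\omega_e=1$ gives $Lg_1=-(1-p)w$. At $\omega_e=0$, it gives $Lg_0=pw+\kappa g_0\log(g_0^2/g_1^2)\le pw$ wherever $g_0>0$. Where $g_0=0$, we have $H'g_0\le0$, so again $Lg_0\le pw$. Thus $Lw\ge-w$, and
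\begin{equation}\label{eq:wLw}
\langle w,Lw\rangle=\langle Lg_1,w\rangle-\langle g_0,Lw\rangle\le-(1-p)s+(t-s).
\end{equation}

The function $f=\omega_ew/\sqrt p$ is supported in $A$ and satisfies
\[
\E_pf^2=s,\qquad\langle f,Hf\rangle=\langle w,H'w\rangle+(1-p)s,\qquad\Ent(f^2)\ge\E_p[w^2\log(w^2/s)].
\]
Since $\cF_p(f)\ge\Lambda s$, we obtain from \eqref{eq:wLw} that
\[
\kappa\,\E_p\Bigl[w^2\log\frac{w^2}{s\,g_1^2}\Bigr]\le\langle w,Lw\rangle+(1-p)s\le t-s .
\]
Jensen's inequality for the density $w^2/s$ gives $\E_p[w^2\log(g_1/w)]\le s\log(t/s)\le t-s$. Therefore
\[
\kappa s\log(1/s)\le(1+2\kappa)(t-s)\le2t.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:deriv}
If $p<1-a$, $0<\eta<1$, and $s_e(g)\le\eta$ for all $e$, then
\[
\limsup_{q\downarrow p}\frac{\Lambda_q(A)-\Lambda}{q-p}\le-6\kappa^2\log(1/\eta)\,\Lambda .
\]
\end{lemma}

\begin{proof}
Let $\psi(\omega)=g(\omega)\sqrt{\Pb_p(\omega)}$. The function $g^{(q)}(\omega)=\psi(\omega)/\sqrt{\Pb_q(\omega)}$ is a competitor for $\Lambda_q(A)$, and
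\[
\cF_q(g^{(q)})=\sum_e\ \sum_{\{0,1\}^{I\setminus\{e\}}}\bigl(\sqrt{1-q}\,\psi_1-\sqrt q\,\psi_0\bigr)^2-\kappa\sum_\omega\psi(\omega)^2\log\frac{\psi(\omega)^2}{\Pb_q(\omega)} .
\]
The derivative of this expression at $q=p$ is
\[
-\sum_e\E_p\bigl[(g_1-g_0)(pg_1+(1-p)g_0)\bigr]+\kappa\sum_e\E_p[g_1^2-g_0^2].
\]
Since $g_0\le g_1$ and $\min\{p,1-p\}\ge4\kappa$, this is at most $-3\kappa\sum_e\E_p[g_1(g_1-g_0)]$. Now apply Lemma~\ref{lem:kkl} and the bound $\sum_es_e(g)\ge4\Lambda$ from \eqref{eq:F}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:force}]
By \eqref{eq:Lambda} and the mean value theorem, there is $p_0\in[p,p+\eps/2]$ with $\Lambda_{p_0}(A)\le\Lambda_*:=K/(2\eps)$. Put $\eta=(\kappa\eps/K)^{2/(\kappa^2\eps)}$. Call a pair $(u,R)$, with $u\in[p_0,p+\eps]$ and $R\subseteq I$, \emph{admissible} if
\[
\Lambda_u(A^R)\le\Lambda_*\,\eta^{\kappa^2(u-p_0)}\qquad\text{and}\qquad\Lambda_u(A^R)+\kappa\eta|R|\le\Lambda_* .
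\]
The pair $(p_0,\varnothing)$ is admissible. By continuity and the finiteness of $I$, we can choose an admissible pair with $u$ maximal and, subject to that, $\Lambda_u(A^R)$ minimal.

By Lemma~\ref{lem:pin}, a minimizer $g$ for $\Lambda_u(A^R)$ has $s_e(g)\le\eta$ for all $e$, since otherwise $(u,R\cup\{e\})$ would be a better choice. Suppose that $u<p+\eps$. If $\Lambda_u(A^R)>0$, Lemma~\ref{lem:deriv} allows us to increase $u$. If $\Lambda_u(A^R)=0$, then $A^R$ is the whole space by \eqref{eq:Lambda}, and we can again increase $u$. Hence $u=p+\eps$.

Admissibility now gives $\Lambda_{p+\eps}(A^R)\le\Lambda_*\eta^{\kappa^2\eps/2}=\kappa/2$. By \eqref{eq:Lambda}, $\Pb_{p+\eps}(A^R)\ge e^{-1/2}>1/2$. Finally,
\[
|R|\le\frac{\Lambda_*}{\kappa\eta}\le\Bigl(\frac K{\kappa\eps}\Bigr)^{3/(\kappa^2\eps)}\le(K/\eps)^{C/\eps}
\]
for a constant $C$ depending only on $a$, because $K/\eps\ge2$.
\end{proof}

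\end{document}
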